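\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Emb}{\textup{\textsc{Emb}}}
\newcommand{\MC}{\mathrm{MC}_{\exists}}

\title{A Dichotomy for Model Checking Existential Logic\\ on Hereditary Classes of Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the parameterized complexity of model checking existential first-order logic on all hereditary classes of finite posets. For a class $\C$ and a poset $\HH$, let $\C_\HH$ consist of the posets $\X$ with the following property: each element of $\X$ lies in every copy of $\HH$ in some extension of $\X$ that belongs to $\C$ and contains $\HH$. If every $\C_\HH$ is monadically dependent, then each existential sentence can be checked on $\C$ in time $O(n^5)$. When $\C$ is decidable, a single algorithm does this with computable dependence on the sentence. If some $\C_\HH$ is not monadically dependent, the problem is $\mathrm{W}[1]$-hard.

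The tractable classes properly include the monadically dependent ones, and hence those of bounded width. The dichotomy holds for all binary relational structures, so it also classifies induced subgraph isomorphism on hereditary classes of host graphs.
\end{abstract}

\section{Introduction}

\noindent\textit{Motivation.}
Bova, Ganian, and Szeider \cite{BGS} proved that model checking existential logic is fixed-parameter tractable on posets of bounded width. Their theorem has been strengthened several times. The running time was made quadratic \cite{GHOO}, the logic was extended to full first-order logic \cite{GHL}, and bounded width was shown to imply bounded twin-width \cite{BKTW}. Very recently, Dreier, M\"ahlmann, and Toru\'nczyk \cite{DMT26}, building on \cite{DMMPT,DMPT}, proved that first-order model checking is fixed-parameter tractable on every \emph{monadically dependent} class of binary structures. For full first-order logic on hereditary graph classes this is the exact limit \cite{DMT24}.

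For existential logic, monadic dependence is known to be the limit among hereditary graph classes that exclude a half-graph \cite{DEMMPT}. It is not the limit in general, and posets provide the basic example. Posets of dimension two are not monadically dependent, yet existential logic is tractable on them by the permutation pattern algorithm of Guillemot and Marx \cite{GM}. On the other hand, pattern matching becomes $\mathrm{W}[1]$-hard under slight changes of the setting \cite{BL,GM}, and so is induced subgraph isomorphism on interval graphs \cite{MS}. We know of no earlier criterion that accounts for these cases.

\medskip
\noindent\textit{Contribution.}
We determine how far the theorem of \cite{BGS} extends among hereditary classes. Call $\C$ \emph{tame} if all the classes $\C_\HH$ described in the abstract are monadically dependent. We prove that \emph{existential logic is fixed-parameter tractable on every tame hereditary class, and $\mathrm{W}[1]$-hard on every other hereditary class} (Theorem~\ref{th:main}). For undecidable classes, tractability is meant nonuniformly. The gain over earlier work is in the range of classes; our exponent is larger than those known in special cases.

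The frontier is narrow. Substituting two-dimensional posets into posets of bounded width gives a tame class that is not monadically dependent. In contrast, the posets that become two-dimensional after deleting one element form a hard class (Proposition~\ref{pr:examples}). In particular, for dimension, which \cite{BGS} proposed as the next invariant to study, hardness starts at three.

The algorithm deletes irrelevant elements, in the manner of Robertson and Seymour \cite{RS}. To find them we need more than tractability on a monadically dependent class $\D$. We give an algorithm that, on an \emph{arbitrary} input, either solves the instance or finds a substructure of constant size outside $\D$ (Theorem~\ref{th:robust}). Its core is a constructive form of the neighborhood complexity theorem of \cite{DMMPT}. It does not use the algorithms of \cite{DMT26,DMPT}.

The hardness proof starts from the grid-like patterns of \cite{DMT24}. Patterns based on equality are hard by themselves; for graphs this was shown in \cite{DEMMPT}. Patterns based on order need not be hard. We show that they all become hard once a single element is pinned down by copies of $\HH$. This element cuts the grid in two, and the situation then resembles segregated permutation pattern matching, proved hard by Bruner and Lackner \cite{BL}.

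\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$.

\medskip
\noindent\textit{Structures.}
Fix a finite relational vocabulary whose symbols have arity at most two; posets and graphs are special cases. A structure $\G$ has universe $G$, and is finite unless called countable. Substructures are induced, and $\G|_X$ is the substructure on $X$. Classes are closed under isomorphism. A class is \emph{hereditary} if it is closed under substructures. A countable structure \emph{lies in} a class if all its finite substructures belong to it.

The \emph{type} $\tp(u,v)$ is the set of atoms in two variables, equalities included, that hold of $(u,v)$. There are finitely many types. An element $u$ \emph{separates} $v$ and $v'$ if $\tp(u,v)\ne\tp(u,v')$. An \emph{embedding} is a map that preserves all types, and a \emph{copy} of $\HH$ is the image of an embedding of $\HH$.

\medskip
\noindent\textit{Logic.}
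A \emph{coloring} of a structure is an expansion by unary relations. In a colored structure, a first-order formula $\psi(x,y)$ \emph{defines} the graph with edge relation $x\ne y\wedge(\psi(x,y)\vee\psi(y,x))$, as well as all induced subgraphs of that graph. A class is \emph{monadically dependent} if no single formula defines all finite graphs in colorings of its members. A sentence is \emph{existential} if it is in prefix form and all its quantifiers are existential.

\medskip
\noindent\textit{Problems.}
In $\MC(\C)$ we are given $\G\in\C$ and an existential sentence $\phi$, and ask whether $\G\models\phi$. In $\Emb(\C)$ we are given $\G\in\C$ and a structure $\HH$, and ask whether $\HH$ embeds into $\G$. The parameters are $|\phi|$ and $|H|$. Hardness is under fpt many-one reductions.

\section{Basic Results}

The following reductions allow us to work with embeddings only.

\begin{proposition}[{\cite[Proposition 1 and its proof]{BGS}}]\label{pr:emb}
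$\Emb(\C)$ reduces in polynomial time to $\MC(\C)$. Conversely, from an existential sentence $\phi$ one can compute a finite list of structures such that $\G\models\phi$ if and only if some member of the list embeds into $\G$.
\end{proposition}

An element $v$ is \emph{essential} for $\HH$ in $\G$ if $\HH$ embeds into $\G$ and every copy of $\HH$ contains $v$. (The elements essential for some $\HH$ form the kernel of $\G$ in the sense of Pouzet \cite{Pou}.) For a hereditary class $\C$, let
\[
\C_\HH=\{\X \mid \text{every $v\in X$ is essential for $\HH$ in some $\G\in\C$ that has $\X$ as a substructure}\}.
\]
The extension $\G$ may depend on $v$. We call $\C$ \emph{tame} if $\C_\HH$ is monadically dependent for every $\HH$.

\begin{observation}\label{ob:dec}
$\C_\HH$ is a hereditary subclass of $\C$. In its definition it suffices to consider extensions with at most $|X|+|H|$ elements, since $\G$ can be restricted to $X$ and one copy of $\HH$. So if $\C$ is decidable, then given $\HH$ and $\X$ we can decide whether $\X\in\C_\HH$ and, if not, find an element $v$ for which the condition fails.
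\end{observation}

In particular, monadically dependent classes are tame. We give one further example on each side; the rest of the paper does not depend on them. Recall that the \emph{dimension} of a poset is the least number of linear orders whose intersection is its order. A \emph{lexicographic sum} over a poset replaces each element by a poset, called a block.

\begin{proposition}\label{pr:examples}
(i) For $w\ge1$, the class of lexicographic sums of posets of dimension at most two over posets of width at most $w$ is tame, but not monadically dependent.

(ii) The class of posets that have dimension at most two after deleting at most one element is not tame. Neither is the class of posets of dimension at most three.
\end{proposition}

\begin{proof}
Posets of dimension at most two are not monadically dependent, because the comparability graphs of products of two chains are not \cite{DMT24}.

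(i) Let $\C$ be the class and fix $\HH$. Let $\Y$ be a prime two-dimensional poset of width greater than $w$ that contains two disjoint copies of every poset of dimension at most two and size at most $|H|$. (Prime means that it is not a nontrivial lexicographic sum. Such a poset exists because every permutation is contained in a simple one \cite{BRV}.) If $\Y$ is a substructure of $\G\in\C$, then by primality and width it lies within one block. For any $v\in Y$, the part of a copy of $\HH$ inside this block can be moved into $Y\setminus\{v\}$. So $v$ is not essential, and no member of $\C_\HH$ contains $\Y$.

The blocks of members of $\C_\HH$ therefore come from permutations that avoid a fixed pattern. Such permutations have bounded twin-width, as do posets of width at most $w$ \cite{BKTW}. Contracting the blocks first shows that $\C_\HH$ has bounded twin-width, so it is monadically dependent \cite{BKTW}.

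(ii) Let $\HH$ be the six-element crown. It has dimension three, and its proper subposets have dimension at most two. Given $\X$ of dimension at most two and $v\in X$, replace $v$ by a block that is a copy of $\HH$ containing $v$. The result has dimension three, and dimension at most two after deleting $v$. So $v$ is essential. For both classes, $\C_\HH$ thus contains all posets of dimension at most two.
\end{proof}

\section{Embedding is FPT on Tame Classes}

Fix a hereditary monadically dependent class $\D$ and an integer $k\ge2$. The input is an arbitrary structure $\G$ with $n$ elements. An \emph{obstruction} is a set $X\subseteq G$ with $\G|_X\notin\D$. We proceed in three steps.
\begin{enumerate}
\item[(i)] A definable matrix with too many distinct rows yields a small obstruction (Lemma~\ref{lm:rows}).
\item[(ii)] Unless this happens, $\G$ can be compiled into sparse graphs (Lemma~\ref{lm:compile}).
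\item[(iii)] Embeddings can be counted on the compilation (Theorem~\ref{th:robust}).
\end{enumerate}
A \emph{constant}, also in $O$-notation, depends only on $\D$ and $k$. All constants will be computable from $k$ and a decision procedure for $\D$, if there is one. We assume that $n$ exceeds a suitable constant, since smaller inputs are handled by brute force.

\subsection{Known Facts}

Suppose that at most $n^2$ subsets of a $p$-element set, $p\le n$, each have at least $\theta$ elements. Then the greedy algorithm finds, in time $O(n^4)$, a set of size at most $3(p/\theta)\ln n$ that meets them all. We also use the Sauer--Shelah lemma: a family of subsets of a $p$-element set that shatters no $d$-element set has at most $(p+1)^d$ members.

An \emph{$(r,s)$-subdivision} is a graph obtained from $K_s$ by replacing each edge by a path whose length is between $2$ and $r$. Graphs of polynomial average degree contain such subgraphs, as shown by Dvo\v{r}\'ak \cite{Dvo}. We include the argument because we need its running time.

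\begin{lemma}\label{lm:subdiv}
Let $\delta>0$ and $s\ge3$ be constants and $r=2^{\lceil2/\delta\rceil}$. In a nonempty graph with at most $n$ vertices and at least $n^\delta$ times as many edges as vertices, an $(r,s)$-subdivision can be found as a subgraph in time $O(n^4)$.
\end{lemma}

\begin{proof}
Put $\kappa=6s\ln n$. A round starts with a graph whose ratio of edges to vertices is at least $\theta\ge2\kappa$. Deleting vertices of degree less than $\theta$ leaves a graph of minimum degree at least $\theta$, say on $p$ vertices. Apply the greedy algorithm $s$ times, each time to the unchosen parts of those neighborhoods that have fewer than $s$ chosen vertices. This gives a set $A$ of size at most $p\kappa/\theta$ in which every vertex has at least $s$ neighbors.

Build a new graph on $A$, initially edgeless. For each $v\notin A$ in turn, take $s$ of its neighbors in $A$. If they form a clique in the new graph, stop. Otherwise add one missing edge between them, which represents a path through $v$. If we never stop, the new graph has at least $p/2$ edges, so its ratio is at least $\theta/(2\kappa)$. It is the input of the next round.

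Stopping in round $j$ yields a subdivision of $K_s$ with paths of length $2^j$. In the first $\lceil2/\delta\rceil$ rounds we have $\theta/\kappa\ge n^{\delta/2}$, so each round divides the number of vertices by at least $n^{\delta/2}$. Hence we stop in one of them.
\end{proof}

\subsection{Obstructions}

A graph is \emph{$(r,s)$-thin} if it has at most $s^{5/2}$ edges and has an $(r,s)$-subdivision as a spanning subgraph.

\begin{lemma}\label{lm:thin}
Fix a formula $\psi(x,y)$ and $r\ge2$. For all large enough $s$ and $d$, the following hold in every coloring of every member of $\D$: the formula $\psi$ defines no $(r,s)$-thin graph, and the sets $\{u\mid\psi(v,u)\}$ shatter no $d$-element set.
\end{lemma}

\begin{proof}
Suppose that $\psi$ defines thin graphs for arbitrarily large $s$. Label the $i$th branch vertex by $\{i\}$, and the inner vertices of the path from $i$ to $j$ by $\{i,j\}$. An edge is \emph{bad} if the labels of its ends contain at least three indices in total. A random $t$-element subset of $[s]$ contains all indices of a given bad edge with probability at most $(t/s)^3$. So for $s>t^6$ some $t$ indices span no bad edge.

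Given any graph $J$ on these indices, color red the inner vertices of the paths that correspond to edges of $J$. Then $ij$ is an edge of $J$ exactly if the branch vertices $i$ and $j$ are joined by a path of length between $2$ and $r$ with red interior. So one formula defines all graphs, a contradiction.

If $d\ge2s$ elements are shattered, color $s$ of them. For each pair among these, give a second color to one further element whose set meets the $s$ elements in exactly this pair. A fixed formula then defines a $(2,s)$-thin graph, so the second assertion follows from the first.
\end{proof}

A \emph{matrix} is a map $\mu$ from $G\times G$ to a finite set. It is \emph{$q$-definable} if it takes at most $q$ values and, in some coloring of $\G$, each relation $\mu(x,y)=c$ is expressed by a formula of length at most $q$ with three variables. The coloring and the formulas are always given with the matrix, so all subformulas can be tabulated in time $O(n^3)$. The \emph{row} of $v$ on $S\subseteq G$ is the restriction of $\mu(v,\cdot)$ to $S$. We put
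\[\Diff_S(v,v')=\{u\in S\mid\mu(v,u)\ne\mu(v',u)\}.\]

\begin{lemma}\label{lm:closure}
Let $q$ be a constant, $\mu$ a $q$-definable matrix, and $Y\subseteq G$ a set of constant size. In time $O(n^3)$ we can find $X\supseteq Y$, of size bounded by a computable function of $q$ and $|Y|$, such that $\mu$ is expressed on $Y\times Y$ by formulas over a coloring of $\G|_X$. These formulas depend only on the original ones.
\end{lemma}

\begin{proof}
Write $\forall$ as $\neg\exists\neg$ and put $X_0=Y$. Obtain $X_{i+1}$ from $X_i$ by adding one witness for each subformula $\exists z\,\chi$ and each assignment in $X_i$ that satisfies it in $\G$. Take $X=X_q$, use the sets $X_i$ as additional colors, and relativize each quantifier of nesting depth $i$ to $X_i$. By induction on subformulas, a subformula in the scope of $i$ quantifiers keeps its truth value on assignments in $X_i$.
\end{proof}

The next lemma is the constructive form of the neighborhood complexity theorem of \cite{DMMPT}. The idea of considering pairs of rows that differ in exactly one column is taken from that work.

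\begin{lemma}\label{lm:rows}
Let $q$ and $0<\varepsilon\le1$ be constants. Given a $q$-definable matrix and a set $S\subseteq G$ on which it has more than $1+n^\varepsilon|S|$ distinct rows, we can find an obstruction of constant size in time $O(n^4)$.
\end{lemma}

\begin{proof}
The constants $d$ and $s$ are chosen at the end. Put $\delta=\varepsilon/(3dq)$, $r=2^{\lceil2/\delta\rceil}$, and $\theta=2n^\delta+1$.

Starting from $S$, delete columns as long as some deletion decreases the number of distinct rows by at most $n^\varepsilon$. By hypothesis, a nonempty set $U$ remains. Let $V$ contain one element for each row on $U$. For $a\in U$ put
\[V_a=\{v\in V\mid \Diff_U(v,v')=\{a\}\text{ for some }v'\in V\}.\]
Since $a$ could not be deleted, $|V_a|>n^\varepsilon$.

For $U'\subseteq U$, define a digraph on $U$ with an arc $a\to u$ whenever $\Diff_{U'}(v,v')=\{u\}$ for some $v,v'\in V_a$. Start with $U'=U$ and with empty lists $L_a$. While $U'\ne\emptyset$ and there are fewer than $\theta|U|$ arcs, choose $u\in U'$ of least in-degree, append it to $L_a$ for each arc $a\to u$, and delete it from $U'$. In both deletion processes a step costs $O(n^3)$.

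\smallskip
\noindent\textit{Case 1: $U'$ becomes empty.}
Each step appends at most $\theta|U|/|U'|$ entries, so some $a$ has $|L_a|\le\theta(1+\ln n)$. Distinct $v,v'\in V_a$ differ on $L_a$, because the element of $\Diff_U(v,v')$ deleted last was appended to $L_a$. So there are more than $n^\varepsilon>(|L_a|+1)^{dq}$ rows on $L_a$. By the Sauer--Shelah lemma, for some value $c$ the sets $\{u\mid\mu(v,u)=c\}$ shatter $d$ elements of $L_a$. Since $|L_a|^d\le n$, exhaustive search finds these elements and $2^d$ witnesses. Apply Lemma~\ref{lm:closure} to them and output the resulting set $X$.

\smallskip
\noindent\textit{Case 2: we reach at least $\theta|U|$ arcs.}
The underlying simple graph has at least $n^\delta|U|$ edges. Lemma~\ref{lm:subdiv} finds an $(r,s)$-subdivision in it, with vertex set $Y$. Each arc $a\to u$ is witnessed by four elements of $V$: the pair $v,v'$ and their partners in the definition of $V_a$. Let $V^0$ collect such witnesses for the edges of the subdivision, so $|V^0|\le2rs^2$. Define the sets $V^0_a$ and a digraph $\Lambda$ as above, with $V^0$ in place of $V$ and with the current $U$ and $U'$. The underlying graph of $\Lambda$ still contains the subdivision.

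We bound the number of arcs of $\Lambda$. Fix $a$, and for each arc $a\to u$ choose a pair in $V_a^0$ that differs on $U'$ exactly in $u$. These pairs form a forest, because along a cycle some column would change its value exactly once. So $a$ has out-degree at most $|V^0_a|$. Next, let $(\xi_a)_{a\in U}$ be the row of a uniformly random element of $V^0$. The chain rule for entropy gives
\[
\log_2|V^0|\ \ge\ \sum_{a\in U}\mathrm{H}\bigl(\xi_a\mid(\xi_u)_{u\ne a}\bigr)\ \ge\ \sum_{a\in U}\frac{|V^0_a|}{|V^0|}.
\]
Thus $\Lambda$ has at most $2rs^2\log_2(2rs^2)$ arcs. We require $s$ to be so large that this is at most $s^{5/2}$. Then $Y$ induces an $(r,s)$-thin graph.

Form $Y'$ from $Y\cup V^0$ by adding, for all $v,v'\in V^0$, two elements of each of $\Diff_U(v,v')$ and $\Diff_{U'}(v,v')$, or all elements if there are fewer. The thin graph is then defined by a fixed formula from the restriction of $\mu$ to $Y'\times Y'$ and the colors $V^0$, $U\cap Y'$, and $U'\cap Y'$. Apply Lemma~\ref{lm:closure} to $Y'$ and output the resulting set $X$.

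\smallskip
In a coloring of $\G|_X$, a formula shatters $d$ elements in Case~1 and defines an $(r,s)$-thin graph in Case~2. It comes from a finite list that depends only on $q$. By Lemma~\ref{lm:thin} we can choose first $d$, which determines $r$, and then $s$, so that $X$ is an obstruction in both cases. To test a candidate value of $d$ or $s$, we need only inspect members of $\D$ up to the corresponding bound on $|X|$. Hence suitable values are computable when $\D$ is decidable.
\end{proof}

\subsection{Sparse Compilation}

Put $h=k^2$, $\varepsilon=1/(4h3^h)$, $\lambda=n^\varepsilon$, and $\Delta_j=\lambda^{4\cdot3^j}$, so that $\Delta_j^h\le n$ for $j\le h$. We first group elements with nearly equal rows, using hitting sets as in the theory of $\varepsilon$-nets \cite{HW}; partitions into types over a sequence of subsets are also used in \cite{DMPT}. We then apply a variant of the fraternal augmentations of Ne\v{s}et\v{r}il and Ossona de Mendez \cite{NO}.

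\begin{lemma}\label{lm:compile}
In time $O(n^4)$ we can find either an obstruction of constant size, or maps $\pi_0,\dots,\pi_\ell\colon G\to G$ with $\ell\le1/\varepsilon$, reflexive graphs $\Gamma_1\subseteq\dots\subseteq\Gamma_h$ on $G$, and maps $\mathrm{lev}_j\colon G\to\{0,\dots,1/\varepsilon\}$, with the following properties.
\begin{enumerate}
\item[(i)] Each $u$ is adjacent in $\Gamma_1$ to every $\pi_i(u)$.
\item[(ii)] For each type $\tau$, the indicator of $\tp(u,v)=\tau$ is a sum of $2\ell+1$ computed terms $W(\pi_i(u),\pi_{i'}(v))$, where $W\colon G^2\to\{-1,0,1\}$ vanishes on pairs that are not adjacent in $\Gamma_1$.
\item[(iii)] The set $N_j(u)$ of neighbors $v$ of $u$ in $\Gamma_j$ with $\mathrm{lev}_j(v)\ge\mathrm{lev}_j(u)$ has at most $\Delta_j$ elements. For $j<h$ it is a clique of $\Gamma_{j+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A constant number of times, we use that a definable matrix has at most $1+\lambda|S|$ rows on a set $S$. Each time we test this bound, and if it fails we return the obstruction from Lemma~\ref{lm:rows}. Definability is checked at the end.

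Consider first the matrix $\tp$, and put $V_0=G$. While $|V_i|>\lambda^3$, find $S_i\subseteq V_i$ of size at most $3|V_i|\lambda^{-3}\ln n$ that meets all sets $\Diff_{V_i}(u,v)$, $u,v\in V_i$, with more than $\lambda^3$ elements. Let $V_{i+1}\subseteq V_i$ contain one representative of each row on $S_i$ that occurs in $V_i$. Let $p_i(u)$ be the representative of $u\in V_i$. Then
\[|V_{i+1}|\le1+\lambda|S_i|\le|V_i|/\lambda\qquad\text{and}\qquad|\Diff_{V_i}(u,p_i(u))|\le\lambda^3.\]
The process ends with some $V_\ell$, where $\ell\le1/\varepsilon$. Let $\pi_0$ be the identity and $\pi_{i+1}=p_i\circ\pi_i$.

Let $N_0(u)$ consist of all $\pi_i(u)$, the sets $\Diff_{V_i}(u,p_i(u))$ for all $i<\ell$ with $u\in V_i$, and the set $V_\ell$ if $u\in V_\ell$. Then $|N_0(u)|\le(\ell+1)(\lambda^3+1)\le\Delta_0$. The indicator $I$ of a type satisfies
\begin{align*}
I(u,v)=I(\pi_\ell u,\pi_\ell v)&+\sum_{i<\ell}\bigl(I(\pi_iu,\pi_iv)-I(\pi_{i+1}u,\pi_iv)\bigr)\\
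&+\sum_{i<\ell}\bigl(I(\pi_{i+1}u,\pi_iv)-I(\pi_{i+1}u,\pi_{i+1}v)\bigr).
\end{align*}
In the leading term, $\pi_\ell v\in N_0(\pi_\ell u)$. A term of the first sum is a function of $(\pi_iu,\pi_iv)$ and vanishes unless $\pi_iv\in N_0(\pi_iu)$. A term of the second sum is a function of $(\pi_{i+1}u,\pi_iv)$ and vanishes unless $\pi_{i+1}u\in N_0(\pi_iv)$.

For $j=1,\dots,h$, let $\Gamma_j$ join any two elements of a common set $N_{j-1}(u)$. Since $u\in N_0(u)$, this gives (i) and (ii). Apply the row bound to the matrix that indicates $v\in N_{j-1}(u)$. It shows that a nonempty set $S$ contains at most $2\lambda\Delta_{j-1}^2|S|$ ordered pairs adjacent in $\Gamma_j$. Put $S^0=G$, and let $S^{i+1}$ consist of the elements of $S^i$ with more than $2\lambda^2\Delta_{j-1}^2$ neighbors in $S^i$. Then $|S^{i+1}|\le|S^i|/\lambda$. Let $\mathrm{lev}_j(u)$ be the largest $i$ with $u\in S^i$. We get $|N_j(u)|\le2\lambda^2\Delta_{j-1}^2\le\Delta_j$, which proves (iii). Every edge of $\Gamma_j$ lies within some $N_j(u)$, so $\Gamma_j\subseteq\Gamma_{j+1}$.

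Finally, use all the sets $V_i$, $S_i$, and $S^i$ as colors. Each of the binary relations given by $p_i$, $\pi_i$, $N_j$, and $\Gamma_j$ is expressed from earlier ones by a formula with three variables. So all matrices used are $q$-definable for some $q$ computable from $k$ alone.
\end{proof}

\subsection{Algorithm}

\begin{theorem}\label{th:robust}
Given $\HH$ with $k$ elements and an arbitrary $\G$ with $n$ elements, in time $O(n^4)$ we can either count the embeddings of $\HH$ into $\G$ or find an obstruction of constant size.
\end{theorem}

\begin{proof}
Assume that Lemma~\ref{lm:compile} returns a compilation. The number of embeddings is a sum, over $x_1,\dots,x_k\in G$, of a product of type indicators, one for each pair of variables. Expand the indicators by (ii). For each term $W(\pi_i(x),\pi_{i'}(x'))$ introduce two variables $y,y'$, and use the factors $W(y,y')$, $[y=\pi_i(x)]$, and $[y'=\pi_{i'}(x')]$.

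Call an expression a \emph{$j$-sum} if it sums a product of a constant number of factors over $h-j+1$ variables, and each factor is nonzero only on tuples that are cliques of $\Gamma_j$. Factors are stored as tables of their nonzero values. We have written the number of embeddings as a constant number of $1$-sums.

To evaluate a $j$-sum, split it into a constant number of parts by fixing $\mathrm{lev}_j$ of every variable. In each part, remove the table entries that violate this choice, and let $x$ be a variable of least level. Replace the factors containing $x$ by their product summed over $x$. If a nonzero term gives $x$ the value $u$, then all other variables of these factors have values in $N_j(u)$. So there are at most $n\Delta_j^h\le n^2$ terms to enumerate. By (iii), the result is a $(j+1)$-sum, or a number if $j=h$. The recursion has constant size, and all numbers have $O(\log n)$ bits.
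\end{proof}

\begin{theorem}\label{th:fpt}
Let $\C$ be hereditary and tame. For every $\HH$, whether $\HH$ embeds into $\G\in\C$ can be decided in time $O(|G|^5)$. If $\C$ is decidable, one algorithm solves $\Emb(\C)$ in time $f(|H|)\cdot|G|^5$ with $f$ computable.
\end{theorem}

\begin{proof}
The case $|H|=1$ is trivial. Otherwise apply Theorem~\ref{th:robust} with $\D=\C_\HH$. If it counts the embeddings, we are done. If it returns an obstruction $X$, then some $v\in X$ is not essential for $\HH$ in any member of $\C$ that extends $\G|_X$. As $X$ has constant size, we can look up such a $v$ in a finite table. Deleting $v$ does not change the answer, and the structure remains in $\C$. We repeat, at most $|G|$ times. If $\C$ is decidable, Observation~\ref{ob:dec} allows us to compute the constants and the table from $\HH$.
\end{proof}

\section{Embedding is $\mathrm{W}[1]$-hard on All Other Hereditary Classes}

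If $\C_\HH$ is not monadically dependent, we extract from it a countable grid with a finite description (Section~\ref{s:grids}). Grids come in two kinds, and we give one reduction for each (Sections~\ref{s:unordered} and~\ref{s:ordered}).

\subsection{Known Facts}

We use Ramsey's theorem and its product version \cite{GRS}, and the following two problems, which are $\mathrm{W}[1]$-hard with parameter $k$.
\begin{itemize}
\item \textsc{Biclique} \cite{Lin}: does a given bipartite graph contain $K_{k,k}$?
\item \textsc{Grid Tiling with $\le$} \cite[Section 14.4]{Cyg}: given nonempty sets $S_{ij}\subseteq[n]^2$ for $i,j\in[k]$, are there $(u_{ij},w_{ij})\in S_{ij}$ with $u_{ij}\le u_{i,j+1}$ for $j<k$ and $w_{ij}\le w_{i+1,j}$ for $i<k$?
\end{itemize}

\begin{theorem}[\cite{DMT24}]\label{th:patterns}
If a graph class is not monadically dependent, then there is $m\ge1$ such that, for every $t$, some graph in the class has vertices $a_i$, $b_j$, $c^s_{ij}$, for $i,j\in[t]$ and $s\in[m]$, with the following properties.
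\begin{itemize}
\item Adjacency of $a_{i'}$ and $c^1_{ij}$ is a nonconstant function of $\sgn(i-i')$.
\item Adjacency of $b_{j'}$ and $c^m_{ij}$ is a nonconstant function of $\sgn(j-j')$.
\item For each $s<m$, adjacency of $c^s_{ij}$ and $c^{s+1}_{i'j'}$ is a nonconstant function of whether $(i,j)=(i',j')$.
\end{itemize}
\end{theorem}

This is a weak form of the characterization by forbidden induced subgraphs in \cite{DMT24}. The flipped star, clique, and half-graph crossings of that paper have these properties by definition. Its comparability grids have them with $m=1$, where one boundary row and one boundary column provide the $a_i$ and $b_j$.

\subsection{Grids}\label{s:grids}

An \emph{array} of \emph{length} $m\ge1$ is a countable structure $\M$ covered by the images of maps $a,b,c_1,\dots,c_m\colon\Q^2\to M$, called \emph{layers}. We require that $a(x,y)=a(x)$ and $b(x,y)=b(y)$ each depend on one coordinate only, and that for all layers $p,q$ there is a table $\tau_{pq}$ with
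\[\tp\bigl(p(x,y),q(x',y')\bigr)=\tau_{pq}\bigl(\sgn(x'-x),\sgn(y'-y)\bigr).\]
The elements $a(x)$ and $b(y)$ are \emph{roots}. The \emph{tuple} of a \emph{point} $z\in\Q^2$ is $(c_1(z),\dots,c_m(z))$. The entries $(\pm,\pm)$ of a table are its \emph{corners}, and $(0,0)$ is its \emph{center}. A pair of layers, possibly equal, is
\begin{itemize}
\item \emph{horizontal} if $\tau_{pq}(\cdot,\beta)$ is nonconstant for some $\beta\ne0$;
\item \emph{strictly horizontal} if $\tau_{pq}(-,\beta)\ne\tau_{pq}(+,\beta)$ for some $\beta\ne0$;
\item a \emph{link} if the four corners agree and the center differs from them.
\end{itemize}
\emph{Vertical} and \emph{strictly vertical} pairs are defined by exchanging the coordinates. If a pair is neither horizontal nor vertical, its table is constant off the center.

A \emph{grid} is an array in which $(a,c_1)$ is horizontal, $(b,c_m)$ is vertical, and all $(c_s,c_{s+1})$ are links. It is \emph{ordered} if the first two conditions hold strictly. We use two operations. Both preserve the property of lying in a class.

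\medskip
\noindent\textit{Shortening.}
Suppose that in an array $(q,c_s)$ is horizontal, $(q',c_t)$ is vertical, and consecutive layers between $c_s$ and $c_t$ form links. Restrict both coordinates to $(0,1)\cap\Q\cong\Q$. Keep the layers $c_s,\dots,c_t$ in this order, and take $q(x,y_0)$ and $q'(x_0,y)$ as roots, for suitable $x_0,y_0\in\{0,1\}$. This is a grid of length $|s-t|+1$, and strictness of either pair is retained.

\medskip
\noindent\textit{Folding.}
Suppose that in a grid $(a,c_1)$ is strictly horizontal and $(b,c_m)$ is not strictly vertical. Then $\tp(b(y'),c_m(x,y))$ has one value for $y=y'$ and another for $y\ne y'$. Take increasing maps $f,g\colon\Q\to\Q$ with $f<0<g$. The roots $a(f(x))$ and $a(g(y))$, together with the tuples
\[\bigl(c_1(f(x),x),\dots,c_m(f(x),x),\ b(x),\ c_m(g(y),x),\dots,c_1(g(y),x)\bigr),\]
form an ordered grid. The same works with the coordinates exchanged.

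\begin{lemma}\label{lm:grid}
If $\D$ is hereditary and not monadically dependent, then some grid lies in $\D$.
\end{lemma}

\begin{proof}
Encode $\G\in\D$ by a graph with vertices $u$, $u_\tau$, and $u'_\tau$, for all $u\in G$ and all types $\tau$. Join $u$ to all $u_\tau$ and $u'_\tau$, and join $u_\tau$ to $v'_\tau$ if $\tp(u,v)=\tau$. Once the sorts of vertices are colored, $\G$ is definable in this graph. So Theorem~\ref{th:patterns} applies to the class of encodings. Note that adjacency is determined by the sorts of the two vertices and the type of the underlying elements.

By the product Ramsey theorem, we may assume that each layer of the pattern has a single sort, and that types of underlying elements depend only on the layers and on comparisons of indices. One system of tables occurs for arbitrarily large $t$. It describes an array lying in $\D$. In this array $(a,c_1)$ is horizontal, $(b,c_m)$ is vertical, and in the table of each $(c_s,c_{s+1})$ the center differs from all other entries.

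Choose $c_s$ in a horizontal pair and $c_t$ in a vertical pair with $|s-t|$ least. Consecutive layers between them form neither horizontal nor vertical pairs, so they form links. Now shorten.
\end{proof}

A grid lying in $\D$ is \emph{optimal} if it is ordered whenever some ordered grid lies in $\D$, and has least length subject to this. In an optimal grid, nonconsecutive layers $c_s,c_t$ do not form a link, and the elements of a tuple are distinct. Otherwise we could omit some layers. Moreover, no corner of a table asserts equality. This would make a layer constant, and a constant layer belongs to no horizontal pair, vertical pair, or link.

In both reductions we recognize links by the condition
\begin{equation}\label{eq:bound}
\tp(u_1,w_2)=\tp(u_2,w_1)\ \ne\ \tp(u_1,w_1)=\tp(u_2,w_2).
\end{equation}

\begin{observation}\label{ob:order}
Let $u_1,u_2,w_1,w_2$ be distinct. If $\tp(u_i,w_j)$ is determined by the comparison of $u_i$ and $w_j$ in a linear order, then \eqref{eq:bound} fails. Indeed, it would give the cycle $u_1<w_2<u_2<w_1<u_1$ or its reverse.
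\end{observation}

\subsection{Reduction for Unordered Grids}\label{s:unordered}

\begin{lemma}\label{lm:unordered}
If some grid lies in $\D$ but no ordered grid does, then $\Emb(\D)$ is $\mathrm{W}[1]$-hard.
\end{lemma}

\begin{proof}
Let $\M$ be optimal. By shortening and folding, no $c_s$ is in a strictly horizontal or strictly vertical pair. So each pair of layers other than $(a,a)$ and $(b,b)$ has a single corner value, its \emph{default} type. Call two distinct elements from such a pair of layers \emph{adjacent} if their type is not the default.

By optimality, $c_s$ is in a horizontal pair only if $s=1$, and in a vertical pair only if $s=m$. The adjacent pairs are therefore the following:
\begin{itemize}
\item consecutive elements of the paths $a(x),c_1(x,y),\dots,c_m(x,y),b(y)$;
\item either all or none of the pairs $c_1(x,y),c_1(x,y')$ with $y\ne y'$;
\item either all or none of the pairs $c_m(x,y),c_m(x',y)$ with $x\ne x'$.
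\end{itemize}
Differently named elements are distinct. The only coincidences not yet excluded would make $c_1$ independent of $y$ or $c_m$ independent of $x$, which contradicts the first item.

Let $F$ be a bipartite graph whose sides are sets of first and second coordinates. The substructure $\M(F)$ contains the tuple of $(x,y)$ for each edge $xy$. Each vertex of $F$ has an \emph{anchor}. If the pairs in the second item are adjacent, the anchor of $x$ is the clique of all elements $c_1(x,y)$, called a \emph{hub}. Otherwise it is the root $a(x)$, which we then add to $\M(F)$. The anchor of $y$ is defined in the same way from the third item. An element is \emph{attached} to an anchor if it belongs to the hub or is adjacent to the root.

Let $\Gamma(F)$ be the adjacency graph of $\M(F)$. In this graph, every clique with at least three vertices lies in a hub. The neighborhood of a vertex that is not a root is a union of two cliques.

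Map an instance $(F,k)$ of \textsc{Biclique}, $k\ge3$, to the pattern $\M(N\cdot K_{k,k})$ and the host $\M(N\cdot F)$. Here $N\cdot F$ consists of $N$ disjoint copies of $F$, placed one after another on both axes, and $N$ is a Ramsey number depending on $k$ and $m$. A biclique in $F$ gives an embedding that preserves layers and the order of coordinates.

Conversely, let $e$ be an embedding. For $u\in M(K_{k,k})$, let $u_\nu$ be the image under $e$ of the $\nu$th copy of $u$. By the choice of $N$ there are three copies, renamed $1,2,3$, such that the layer of each $u_\nu$ is independent of $\nu$, and the order type of all coordinates in the images of copies $\nu$ and $\nu'$ is the same for all $\nu<\nu'$. A coordinate is \emph{fixed} if it has the same value in all three images. If a coordinate in image $1$ equals one in image $2$, comparison with image $3$ shows that both are fixed. By injectivity, no element has all its coordinates fixed. Let $\Gamma'$ be obtained from $\Gamma(N\cdot F)$ by erasing the edges inside the hubs whose coordinate is fixed.

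We claim that $u\mapsto u_1$ embeds $\Gamma(K_{k,k})$ into $\Gamma'$ as an induced subgraph. Since $e$ preserves types, distinct $u,w$ are adjacent exactly if \eqref{eq:bound} holds. If $u_1,w_1$ lie in the same root layer or in the same erased hub, then \eqref{eq:bound} fails by Observation~\ref{ob:order}, and they are not adjacent in $\Gamma'$. Otherwise neither $u_1,w_2$ nor $u_2,w_1$ are adjacent in $\Gamma(N\cdot F)$. Indeed, such an adjacency requires equal, hence fixed, coordinates, and this is possible only within an erased hub. So these two pairs have the default type, and \eqref{eq:bound} holds exactly if $u_1,w_1$ are adjacent. This proves the claim.

It follows that roots go to roots, since they have three pairwise nonadjacent neighbors. Hubs go into hubs that were not erased. Distinct hubs go into distinct hubs, since their union is not a clique. So we have an injective map on anchors that preserves attachment.

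If $m=1$, each element of a tuple goes to an element attached to the images of both its anchors. If $m\ge2$, the first element of a tuple goes to an end of a host tuple. The second cannot go into the anchor at this end, so it goes to the next element of the host tuple. Inner elements have degree two, so the whole tuple goes onto that host tuple. In both cases the map on anchors sends edges of $K_{k,k}$ to edges of $N\cdot F$. Hence $F$ contains $K_{k,k}$.
\end{proof}

\subsection{Reduction for Ordered Grids}\label{s:ordered}

Let $\C$ be hereditary, and let $\M$ be an optimal ordered grid lying in $\C_\HH$. The reduction only uses \emph{generic} sets of points and roots, in which no two members share a first coordinate or a second coordinate. Two points are \emph{comparable} if one exceeds the other in both coordinates.

By optimality, strictly horizontal pairs lie within $\{a,c_1\}$, and strictly vertical pairs lie within $\{b,c_m\}$. Call $\M$ \emph{mixed} if $(c_1,c_1)$ is both strictly horizontal and strictly vertical. In that case $m=1$, and the type of two points determines whether they are comparable. To see this, note that opposite corners of the table are converse types. If two neighboring corners agreed, the corners would depend on one coordinate only.

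Suppose that $\M$ is not mixed. If $(c_1,c_1)$ is strictly horizontal, we use shortening to replace $a(x)$ by $c_1(x,y_0)$. If $(c_m,c_m)$ is strictly vertical, we likewise replace $b$. An \emph{$x$-ruler} is an element of the layer $a$, or of the layer $c_1$ if $(c_1,c_1)$ is strictly horizontal. A \emph{$y$-ruler} is defined in the same way from $b$ and $c_m$. The following hold in generic sets, for elements $u$ outside the tuples of $z$ and $z'$.
\begin{enumerate}
\item[(R1)] For $x$-rulers $u$, the type $\tp(u,c_1(z))$ has one value when $z$ is left of $u$ and a different value when $z$ is right of $u$. These values do not depend on $u$. The analogous statement holds for $y$-rulers and $c_m$.
\item[(R2)] If $u$ separates $c_s(z)$ and $c_s(z')$, then either $s=1$ and $u$ is an $x$-ruler horizontally between $z$ and $z'$, or $s=m$ and $u$ is a $y$-ruler vertically between them.
\item[(R3)] If $m\ge2$, then $\tp(u,c_m(z))$ is the same for all $x$-rulers $u$.
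\end{enumerate}

We now use essential elements. Let $\M^\circ$ be the part of $\M$ in which the second coordinate is restricted to $y\ne0$.

\begin{lemma}\label{lm:pin}
There is a countable structure $\N$ lying in $\C$ that consists of a copy of $\M^\circ$ and a finite set $K$, and there are $v\in Z\subseteq K$, such that:
\begin{enumerate}
\item[(i)] the type of a given element of $K$ with an element of $\M^\circ$ depends only on the layer of the latter and on the sign of its second coordinate, if it has one;
\item[(ii)] $v$ has the same types with $\M^\circ$ as $b(0)$;
\item[(iii)] every embedding of $\N|_K$ into $\N$ maps $Z$ onto $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the part of $\M$ with $x\in[t]$ and $y\in\{-t,\dots,t\}$. It has an extension in $\C$ in which $v=b(0)$ is essential for $\HH$. Let $K_0$ be a copy of $\HH$ there, enumerated by an embedding. Color each triple $(x,y,y')$ with $y<0<y'$ by the types between $K_0$ and the values of all layers at $(x,y)$ and $(x,y')$. The product Ramsey theorem gives monochromatic boxes whose sides grow with $t$. One color occurs for arbitrarily large $t$. We obtain a structure on $K_0\cup M^\circ$ that lies in $\C$, satisfies (i) and (ii) for $K_0$, and has $v$ in every copy of $\HH$.

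Let $Z$ be the intersection of all copies of $\HH$ in this structure. Let $K\supseteq K_0$ be a union of finitely many copies whose intersection is $Z$. An embedding $e$ defined on $K$ sends these copies to copies. So $e(Z)\supseteq Z$, and hence $e(Z)=Z$. Finally, restrict $x$, negative $y$, and positive $y$ to three open intervals that avoid the coordinates of $K\setminus K_0$. Then (i) holds for $K$. As no layer is constant, (i) also shows that $K$ is disjoint from the remaining copy of $\M^\circ$.
\end{proof}

\begin{lemma}\label{lm:ordered}
If an ordered grid lies in $\C_\HH$, then $\Emb(\C)$ is $\mathrm{W}[1]$-hard.
\end{lemma}

\begin{proof}
Let $(S_{ij})$ be an instance of \textsc{Grid Tiling with $\le$}, with $k\ge2$. Put $\gamma=|K|+4+2(m+2)^m$, choose $t$ with $(k+2)(\gamma t+1)<t^2$, and put $L=t^2$. Place the following \emph{sites} in the plane, in generic position.
\begin{itemize}
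\item \emph{South} sites have negative $y$ and $x=0,1,\dots,k+1$.
\item \emph{West} sites have $0<x<1$ and $y=1,\dots,k+1$.
\item For each $(u,w)\in S_{ij}$ there is a \emph{tile} site with $i<x<i+1$ and $j<y<j+1$. For fixed $i$, these sites are ordered horizontally by $(u,j)$. For fixed $j$, they are ordered vertically by $(w,i)$. Both orders are lexicographic, and ties are broken arbitrarily.
\end{itemize}
The south and west sites depend only on $k$. Replace each site by a \emph{cluster} of $L$ points, a tiny copy of a fixed generic perturbation of $[t]\times[t]$. Points of west and tile clusters are called \emph{north} points.

The host is the substructure of $\N$ that consists of $K$, the tuples of all these points, and, if $\M$ is not mixed, the following roots. Put $R=|K|+(m+1)(k+2)L+1$. We place
\begin{itemize}
\item $R$ roots $a(x)$ in each gap between consecutive first coordinates of points;
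\item $R$ roots $b(y)$ in each gap between consecutive second coordinates of north points;
\item one root $b(y)$ in each gap between consecutive second coordinates of south points.
\end{itemize}
The pattern is the same construction for the instance in which every $S_{ij}$ is $\{(1,1)\}$. Both structures are computable in polynomial time from fixed finite tables. The host belongs to $\C$, and the size of the pattern depends only on $k$.

Given a solution, its tile sites and the south and west sites are ordered as in the pattern on both axes. So we can map clusters to clusters, roots to roots in corresponding gaps, and $K$ identically. This is an embedding.

Conversely, let $e$ be an embedding. A point $z$ of the pattern is \emph{kept} if $e$ maps its tuple onto the tuple of a host point $e(z)$, either \emph{forward} or \emph{reversed}. For $m=1$ we count all kept points as forward.

\begin{claim}
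In each cluster, at most $\gamma t$ points are not kept.
\end{claim}

At most $|K|$ points have an element mapped into $K$, and we disregard them. If $\M$ is mixed, all other points are kept. So assume that it is not.

Let $m=1$. There are $2t-2$ roots, placed between the rows and columns of the cluster, over which its $t^2$ elements have pairwise distinct types. The image of each of these roots cuts the layer $a$ of the host in at most one place. So at most $2t-1$ elements of the cluster go to that layer. The same holds for $b$, and all remaining points are kept.

Let $m\ge2$. Classify the points by the sequence of layers into which their tuple is mapped. All but at most $2(m+2)^m$ points are in classes of size at least three. Take three points $z_1,z_2,z_3$ of one class and $s<m$, and put $u_i=e(c_s(z_i))$ and $w_i=e(c_{s+1}(z_i))$. Then $\tp(u_i,w_j)$ has one value for $i=j$ and another for $i\ne j$. In a generic set, for every pair of layers other than consecutive $c$-layers, the type of distinct elements is constant or is determined by comparing one coordinate. By Observation~\ref{ob:order}, the $u_i$ and the $w_i$ therefore lie in consecutive $c$-layers. The center of this link is not the value for $i\ne j$, since that would give $w_2=w_3$. So $u_i$ and $w_i$ are consecutive in one tuple. This holds for all $s$ and $e$ is injective, so each $z_i$ is kept.

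\begin{claim}
Kept north points go to north points, and kept south points go to south points.
\end{claim}

The \emph{color} of a point is the multiset of the types over $Z$ of its $m$ elements. By Lemma~\ref{lm:pin}(i), all north points have one color and all south points have one color. These colors differ, because crossing the line $y=0$ changes the type with $v$ of the element in layer $c_m$, and of no other element of the tuple. By Lemma~\ref{lm:pin}(iii), $e$ permutes $Z$, and so acts injectively on colors. On kept points it therefore either preserves the two sides or exchanges them. An exchange is impossible: the host has $(k+2)L$ south points, and the number of kept north points is at least
\[(k^2+k+1)(L-\gamma t)>(k^2+k+1)\tfrac{k+1}{k+2}L>(k+2)L.\]

Call a point \emph{good} if it is kept and is not a reversed south point.

\begin{claim}
At most one kept point is not good. If $z,z'$ are distinct good points, not both south, then they are comparable if and only if $e(z),e(z')$ are.
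\end{claim}

If $\M$ is mixed, this holds because types determine comparability. Otherwise, call a root of the pattern \emph{free} if its image is not in $K$ and does not have a negative second coordinate. Every gap with $R$ roots contains a free one.

Suppose that two south points are reversed, so $m\ge2$. A free $a$-root between them separates their first elements. Its image separates the last elements of two south points, so by (R2) it has a negative second coordinate. This contradiction proves the first assertion. In particular, the leftmost and rightmost south clusters contain good points $z_-$ and $z_+$.

Let $u$ be a free $a$-root in a gap next to a north point. It separates $c_1(z_-)$ and $c_1(z_+)$, so by (R2) and freeness, $e(u)$ is an $x$-ruler. A kept north point $z$ has such roots on both sides, and they have different types with $c_1(z)$. By (R3), $z$ is not reversed. Hence all good points are forward. Between any two good points that are not both south there is such a root $u$. By (R1), $e$ preserves their horizontal order.

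For a north point and a south point, the vertical order is preserved by Claim~2. Let $z,z'$ be good north points with $z$ below $z'$, and let $u$ be a free $b$-root vertically between them. By (R2), either $e(u)$ is a $y$-ruler, or $m=1$ and it is an $x$-ruler. In the second case, $e(u)$ would separate $c_1(e(z'))$ from both $c_1(e(z_-))$ and $c_1(e(z_+))$. But $e(z')$ lies horizontally between $e(z_-)$ and $e(z_+)$, which contradicts (R1). So $e(u)$ is a $y$-ruler, and by (R1) the point $e(z)$ is below $e(z')$. This proves Claim~3.

\medskip
It remains to read off a solution. Give west points the column index $0$, and give points arising from $S_{ij}$ the column index $i$ and the row index $j$. In both structures, a north point in column $i$ is comparable to exactly $(i+1)L$ south points and incomparable to the other $(k+1-i)L$. Fewer than $L$ south points of the pattern fail to be good. So the image of a good north point in column $i$ is comparable to more than $iL$ south points and incomparable to more than $(k-i)L$. It therefore lies in column $i$. In particular, good west points go to west points.

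A tile point in row $j$ is comparable to exactly $jL$ west points and incomparable to the other $(k+1-j)L$. The same count shows that good tile points keep their row.

Choose a good point $z_{ij}$ in each tile cluster of the pattern. Its image lies in the cluster of some $(u_{ij},w_{ij})\in S_{ij}$. The points $z_{ij}$ and $z_{i,j+1}$ are comparable, and so are their images. Since $e(z_{ij})$ is the lower one, it is also the left one, which gives $u_{ij}\le u_{i,j+1}$. Symmetrically, $w_{ij}\le w_{i+1,j}$. So we have a solution.
\end{proof}

We can now state the main result.

\begin{theorem}\label{th:main}
Let $\C$ be a hereditary class of posets or, more generally, of structures over a finite relational vocabulary of arity at most two.
\begin{enumerate}
\item[(i)] If $\C$ is tame, then every existential sentence can be checked on $n$-element members of $\C$ in time $O(n^5)$. If $\C$ is also decidable, then $\MC(\C)$ is solvable in time $f(|\phi|)\cdot n^5$ for a computable function $f$.
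\item[(ii)] If $\C$ is not tame, then $\Emb(\C)$ and $\MC(\C)$ are $\mathrm{W}[1]$-hard.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Theorem~\ref{th:fpt} and Proposition~\ref{pr:emb}. For (ii), choose $\HH$ such that $\C_\HH$ is not monadically dependent. By Lemma~\ref{lm:grid}, a grid lies in $\C_\HH\subseteq\C$. Apply Lemma~\ref{lm:ordered} if an ordered grid does, and Lemma~\ref{lm:unordered} otherwise. Proposition~\ref{pr:emb} transfers the hardness to $\MC(\C)$.
\end{proof}

\section{Conclusion}

Assuming $\mathrm{FPT}\ne\mathrm{W}[1]$, existential logic is fixed-parameter tractable on a decidable hereditary class of posets if and only if the class is tame.

Under the same assumption, this criterion does not extend to arity three. Consider sets with two cyclic orders, together with at most one extra marked element, which is joined by an edge to at most one element of the set. If $\HH$ is this edge, then $\C_\HH$ contains all pairs of cyclic orders, so the class is not tame. Yet embedding is tractable. Guessing the image of one element turns the cyclic orders into linear orders, and the algorithm of \cite{GM} applies. We leave open whether another criterion gives a dichotomy in higher arities, and whether the bound $n^5$ in Theorem~\ref{th:main} can be made nearly quadratic.

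\end{document}
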